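# A short proof that pseudo-density gradient flows converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciollaro, Genovese and Wang proved that the gradient ascent paths of a kernel pseudo-density of random curves converge to critical points. This makes modal clustering of functional data well defined. We give a short proof that also covers existence, uniqueness and boundedness of the paths. It consists of one integrating factor and one cutoff function. It uses no compact Sobolev embedding, no Barbălat-type lemma and no invariance principle. The same proof gives convergence in $H^1_0$ rather than only in $L^2$. A small change shows that $L^2$ convergence needs no smoothness or moment assumption on the data.

## 1. The theorem

Let $H=L^2[0,1]$, with norm $\|\cdot\|$. As in [1], let $V=H^1_0$ be the space of absolutely continuous functions $y$ with $y(0)=0$ and $\|y\|_V:=\|y'\|<\infty$. It is a separable Hilbert space, and $\|y\|\le\|y\|_V$.

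Let $X$ be a random element of $H$. Fix a kernel $K:[0,\infty)\to[0,\infty)$ and a bandwidth $h>0$, and put $k(s)=K(s/h)$. The *pseudo-density* is
$$p(y)=\mathbb E\,k\big(\|X-y\|^2\big),\qquad y\in H .$$
Gradients are always taken in $H$. The hypotheses are as follows.

* **(H1)** $K$ is $C^2$, and there are finite constants such that, for all $s\ge0$,
$$k(s)\le K_0,\qquad \sqrt s\,|k'(s)|\le K_1,\qquad |k'(s)|+s|k''(s)|\le K_2 .$$
* **(H2)** $K'+K\le0$.
* **(H3)** $X\in V$ almost surely, and $\mathbb E\|X\|_V<\infty$.
* **(H4)** Every critical point $z$ of $p$ with $p(z)>0$ has a neighbourhood in $H$ that contains no other critical point.

These are the hypotheses of [1], under its standing normalisation $X(0)=0$. We have dropped a third-order bound from (H1) because we do not need it.

**Theorem 1.** *Assume (H1)–(H4), and let $x\in V$. The problem*
$$\dot u=\nabla p(u),\qquad u(0)=x \tag{1}$$
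*has a unique solution $u\in C^1([0,\infty);H)$. This solution is a bounded $C^1$ curve in $V$, and there is $z\in V$ such that*
$$\nabla p(z)=0\qquad\text{and}\qquad \lim_{t\to\infty}\|u(t)-z\|_V=0 .$$

The main theorem of [1] is its Theorem 1 (we use the numbering of the arXiv preprint). It states that if the $V$-valued solution of (1) satisfies $\|u(t)\|_V\le C_1$ for all $t$, then it has a unique $L^2$ limit $z$, with $\nabla p(z)=0$ and $\|z\|_V\le C_1$.

Theorem 1 above contains this statement. Every $V$-valued solution is also an $H$-valued solution, so it is our $u$. Convergence in $V$ implies convergence in $L^2$, and it preserves the bound $C_1$.

## 2. Previous work and what is new

The proof in [1] first constructs the flow in $V$. For this it computes the weak derivative of the gradient, proves a local Lipschitz estimate in $V$, shows that the field points inward far from the origin, and continues local solutions. Rellich's compact embedding of $V$ in $H$ then makes the orbit relatively compact in $H$. A Barbălat-type lemma quoted from Jost [2] gives $\nabla p(u(t))\to0$. Finally, an argument by contradiction with three interlaced sequences of times rules out a second limit point.

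I know of no later simplification of that proof. The shortest alternative I know replaces its last two steps by LaSalle's invariance principle and the connectedness of limit sets; see Haraux and Jendoubi [3] for this theory. That route needs continuous dependence on initial data, invariance of the limit set and its connectedness. It also still needs compactness of the orbit as an input.

The contributions here are:

1. **A simpler proof.** One explicit formula gives regularity, boundedness and compactness of the orbit together. One differential inequality then gives convergence.
2. **A stronger conclusion.** The convergence holds in the $H^1_0$ norm.
3. **Fewer hypotheses.** For $L^2$ convergence, (H3) can be deleted (Theorem 3).

No result of [1] is used. Beyond calculus and elementary facts about compact sets and Hilbert spaces, we need only dominated convergence and Picard's theorem: a globally Lipschitz vector field on a Banach space has a unique solution through each point, defined for all time.

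Several underlying ideas are old. Writing the gradient through a weighted mean of the data is the mean-shift idea of Fukunaga and Hostetler [4], used in Hilbert space in [5]. Compactness of weighted means of an integrable random vector is familiar from the theory of vector measures; compare Uhl [6]. The conclusion of Lemma 2 below is classical. Its proof here is a smooth form of the standard observation that crossing a shell free of critical points costs a fixed amount of energy. Bounding a derivative by the rate of change of the energy is also the device behind Łojasiewicz's convergence argument (see [3]) and the arc-length tests of Bhat and Bernstein [7].

## 3. The proof

**Lemma 2.** *Let $p$ be a bounded $C^1$ function on a real Hilbert space, and put $g=\nabla p$. Let $u$ solve $\dot u=g(u)$ on $[0,\infty)$ and stay in a compact set $\Gamma$. Suppose that $u(t_j)\to z$ for some $t_j\to\infty$, and that $g$ has no zero in some punctured neighbourhood of $z$. Then $u(t)\to z$ and $g(z)=0$.*

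*Proof.* Since $\frac d{dt}p(u)=\|g(u)\|^2$ and $p$ is bounded, $\|g(u)\|^2$ is integrable on $[0,\infty)$.

Let $r>0$ be any radius so small that $g(y)\ne0$ for $0<\|y-z\|\le r$. Let $\varphi(y)$ be a smooth function of $\|y-z\|^2$ that equals $1$ for $\|y-z\|\le r/2$ and $0$ for $\|y-z\|\ge r$. On the compact set $\{y\in\Gamma: r/2\le\|y-z\|\le r\}$, the ratio $\|\nabla\varphi\|/\|g\|$ is continuous, so it is at most some constant $C$. On the rest of $\Gamma$ we have $\nabla\varphi=0$. Hence, at all times,
$$\Big|\frac d{dt}\varphi(u)\Big|=\big|\langle\nabla\varphi(u),g(u)\rangle\big|\le C\,\|g(u)\|^2 . \tag{2}$$

The right side is integrable, so $\varphi(u(t))$ has a limit. Evaluating along $t_j$ shows that this limit is $1$. Thus $\|u(t)-z\|<r$ for all large $t$, which proves $u(t)\to z$. Finally, the integrable function $\|g(u(t))\|^2$ tends to $\|g(z)\|^2$, so $g(z)=0$. ∎

### Proof of Theorem 1

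**Step 1: the flow.** Fix $\xi\in H$ and write $s=\|\xi-y\|^2$. The gradient and Hessian of $y\mapsto k(\|\xi-y\|^2)$ are
$$-2k'(s)(\xi-y)\qquad\text{and}\qquad 2k'(s)I+4k''(s)\,(\xi-y)\otimes(\xi-y).$$
By (H1), their norms are at most $2K_1$ and $4K_2$. We may therefore differentiate under the expectation to get
$$g(y):=\nabla p(y)=\mathbb E\big[w_y\,(X-y)\big],\qquad w_y:=-2k'\big(\|X-y\|^2\big),$$
and $g$ is $4K_2$-Lipschitz on $H$. Picard's theorem gives the unique global solution $u$ of (1).

If $p(x)=0$, then $x$ minimises $p$. So $g(x)=0$ and $u\equiv x$, and the theorem holds with $z=x$. Assume from now on that $p(x)>0$.

Hypothesis (H2) says that $-k'\ge k/h$, and $p$ is nondecreasing along $u$. Therefore
$$0\le w_y\le2K_2,\qquad a(t):=\mathbb E\,w_{u(t)}\ \ge\ \frac2h\,p(u(t))\ \ge\ \frac2h\,p(x)=:\alpha>0 . \tag{3}$$

**Step 2: an integrating factor.** Put $b(t)=\mathbb E[w_{u(t)}X]$. By (H3), (3) and dominated convergence, $a$ is continuous and $b$ is a continuous curve in $V$. Equation (1) reads $\dot u+au=b$. With $A(t)=\int_0^ta$, it follows that
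$$u(t)=e^{-A(t)}x+\int_0^te^{-(A(t)-A(s))}\,b(s)\,ds . \tag{4}$$
In particular, $u$ is a $C^1$ curve in $V$.

Fix an orthonormal basis of $V$. For $n\ge0$, let $Q_n$ be the orthogonal projection in $V$ that deletes the first $n$ coordinates, so that $Q_0=I$. By (3), we have $A(t)-A(s)\ge\alpha(t-s)$ and $\|Q_nb(s)\|_V\le2K_2\,\mathbb E\|Q_nX\|_V$. Applying $Q_n$ to (4) therefore gives
$$\sup_{t\ge0}\|Q_nu(t)\|_V\ \le\ \|Q_nx\|_V+\frac{2K_2}{\alpha}\,\mathbb E\|Q_nX\|_V . \tag{5}$$

For $n=0$, this says that $u$ is bounded in $V$. As $n\to\infty$, the right side tends to $0$ by dominated convergence. So, for every $\varepsilon>0$, the orbit lies within $\varepsilon$ of a bounded subset of a finite-dimensional subspace. It is therefore totally bounded, and its closure $\Gamma$ in $V$ is compact.

**Step 3: conclusion.** The inclusion of $V$ in $H$ is continuous and injective. Hence $\Gamma$ is also compact in $H$, and the two norms induce the same topology on $\Gamma$.

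Choose $t_j\to\infty$ with $u(t_j)\to z\in\Gamma$. Then $p(z)\ge p(x)>0$. Some punctured neighbourhood of $z$ in $H$ contains no zero of $g$: this follows from (H4) if $g(z)=0$, and from continuity otherwise. Lemma 2 gives $g(z)=0$ and $u(t)\to z$ in $H$, hence also in $V$. ∎

*Remark on measurability.* Vector expectations are Bochner integrals. Integrals taken in $V$ agree with those taken in $H$, because the inclusion is continuous. Also, $X$ is automatically measurable as a $V$-valued map. Indeed, the functions $e_j(s)=\sqrt2\sin(\lambda_js)/\lambda_j$, with $\lambda_j=(j-\frac12)\pi$, form an orthonormal basis of $V$. Integration by parts gives $\langle X,e_j\rangle_V=\lambda_j^2\langle X,e_j\rangle$, so every coordinate of $X$ is measurable.

## 4. Smoothness of the data is not needed

The proof never used compactness of the inclusion of $V$ in $H$. It therefore works unchanged with $V=H$, provided that $\mathbb E\|X\|<\infty$. Even this moment can be dropped.

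**Theorem 3.** *Let $X$ be any random element of any separable real Hilbert space $H$, and assume (H1), (H2) and (H4). For every $x\in H$, the unique solution of (1) converges in norm to a critical point of $p$.*

*Proof.* Step 1 did not use (H3), so we may assume $p(x)>0$ and use (3). By (H2), $e^sK(s)$ is nonincreasing, so $k(s)\to0$ as $s\to\infty$. Bounded convergence then gives $p(y)\to0$ as $\|y\|\to\infty$. Since $p(u(t))\ge p(x)>0$, the number $R=\sup_t\|u(t)\|$ is finite. By (H1),
$$w_{u(t)}\|X\|\le w_{u(t)}\|X-u(t)\|+w_{u(t)}R\le 2K_1+2K_2R=:B .$$
Thus $b$ is well defined and continuous in $H$, and (4) holds. With $V=H$, estimate (5) becomes
$$\sup_{t\ge0}\|Q_nu(t)\|\le\|Q_nx\|+\frac1\alpha\,\mathbb E\min\big\{B,\ 2K_2\|Q_nX\|\big\}.$$
The right side tends to $0$ by bounded convergence. So the orbit has compact closure, and Step 3 applies. ∎

Because its proof needs a compact embedding, [1, Section 8] concludes that the data must be at least one order smoother than the ambient space. Theorem 3 shows that convergence of the flow requires no such restriction. We make no claim here about the statistical estimates of [1], which use smoothness through covering numbers.

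## 5. Comparison of the proofs

| Task | In [1] | Here |
|---|---|---|
| Global solution in $H^1_0$ | Weak derivatives, a Lipschitz estimate in $H^1_0$ and continuation (Lemmas 2 and 3, Propositions 2 and 3) | Picard's theorem in $L^2$ and formula (4) |
| Bound in $H^1_0$ | Inward-pointing estimate (Lemma 4, Proposition 3) | (5) with $n=0$ |
| Compactness of the orbit | Rellich's theorem | (5) with $n\to\infty$ |
| $\nabla p(u(t))\to0$ as a preliminary step | Lemma quoted from [2] | Not needed |
| Convergence of the whole path | Contradiction, with three sequences of times and two extractions | Inequality (2) |
| Norm of convergence | $L^2$ | $H^1_0$ |

The route through LaSalle's principle changes only the fourth and fifth rows, and it does so by invoking the theory of limit sets. Lemma 2 needs only one trajectory, one cluster point and continuity of the gradient.
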